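\documentclass[a4paper,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ee}{\mathbf{e}_1}
\newcommand{\inner}[2]{\langle #1,#2\rangle}
\newcommand{\ddt}{\frac{\mathrm d}{\mathrm dt}}

\begin{document}
\title[Two solitary waves with logarithmic distance: a short proof]
{A short construction of two-solitary waves with logarithmic distance
for the nonlinear Klein-Gordon equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For the equation
\[
\partial_{tt}u-\Delta u+u-|u|^{p-1}u=0,\quad (t,x)\in\R\times\R^d,
\]
with $1\le d\le5$ and $p>2$ energy subcritical, Aryan constructed a solution
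that approaches, at the rate $t^{-1}$, a sum of two ground states at distance
$(2+o(1))\log t$. We give a short proof of this theorem. It uses one modulation
parameter, conservation of energy, one momentum identity with a fixed cutoff,
and the connectedness of an interval. The only inputs are the local Cauchy
theory and the classical properties of a single ground state. The argument
builds on ideas of Jendrej, Kowalczyk and Lawrie, and it also covers $1<p\le2$.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{Problem Setup}
Let $f(u)=|u|^{p-1}u$ and $F(u)=\frac1{p+1}|u|^{p+1}$, where
\begin{equation}\label{on:p}
1\le d\le5,\qquad p>2,\qquad (d-2)p<d+2 .
\end{equation}
This paper concerns real solutions of the focusing Klein-Gordon equation
\begin{equation}\label{nlkg}
\partial_{tt}u-\Delta u+u-f(u)=0,\qquad (t,x)\in\R\times\R^d .
\end{equation}
Write $\vec u=(u,v)=(u,\partial_tu)$ and $E=H^1(\R^d)\times L^2(\R^d)$.
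A \emph{solution} on an interval $I$ is a distributional solution with
$\vec u\in C(I,E)$ and $f(u)\in L^1_{\rm loc}(I,L^2)$.

We use the Cauchy theory in the following form. For each $M$ there is
$\tau(M)>0$ such that data of $E$-norm at most $M$ generate a unique solution on
$[-\tau,\tau]$. This solution depends continuously on the data, satisfies
$\|f(u)\|_{L^1([-\tau,\tau],L^2)}\le C(M)$, and conserves the energy
\[
\tfrac12\|v\|_{L^2}^2+S(u),\qquad S(u)=\tfrac12\|u\|_{H^1}^2-\int F(u).
\]
See Ginibre and Velo \cite{GV}, or \cite[\S2.1]{BRS} with zero damping for the
contraction argument in this class. The solitary waves are the translates of the
ground state $Q$, the positive radial $H^1$ solution of $\Delta Q-Q+f(Q)=0$
\cite{BL,Kw}.

\subsection{Statement of the Main Result}
We give a new proof of the following result.

\begin{theorem}[Aryan \cite{Ar}]\label{main}
Assume \eqref{on:p}. There are $T_0>0$, a solution $u$ of \eqref{nlkg} on
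$[T_0,+\infty)$ and continuous $z_1,z_2:[T_0,+\infty)\to\R^d$ such that
\begin{equation}\label{main1}
\Big\|u(t)-\sum_{k=1,2}Q(\cdot-z_k(t))\Big\|_{H^1}+\|\partial_tu(t)\|_{L^2}
\lesssim t^{-1}
\end{equation}
and, as $t\to+\infty$,
\begin{equation}\label{main2}
|z_1(t)-z_2(t)|=2\log t-\tfrac{d-1}2\log\log t+O(1)=2(1+o(1))\log t .
\end{equation}
\end{theorem}

\begin{remark}
The construction of multi-solitons as limits of solutions on long finite
intervals goes back to Merle \cite{Me} and Martel \cite{Ma}. C\^ote, Martel and
Merle \cite{CMM} controlled unstable directions by a topological argument, which
C\^ote and Mu\~noz \cite{CM} adapted to \eqref{nlkg}; a one-parameter version
appears for instance in \cite{KMM}. Logarithmic distances were obtained for
Schr\"odinger and Korteweg-de Vries equations by Martel and Rapha\"el \cite{MR}
and Nguyen \cite{Ng1,Ng2}, whose approach is followed in \cite{Ar}.

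We keep this outer scheme and take two ideas from work on classification. The
first is that, when the interaction is attractive, the conserved energy bounds
the remainder in terms of the interaction. The second is that this rough bound
determines the motion, once the momentum is corrected by a localized quadratic
term. Both come from Jendrej and Lawrie \cite{JL1}, Jendrej \cite{Je}, and
Jendrej, Kowalczyk and Lawrie \cite{JKL}; the correction was inspired by
Rapha\"el and Szeftel \cite{RS}. It is observed in \cite{JKL} that such estimates
also lead to constructions, and this is carried out for kink clusters in
\cite{JL2}. These last two papers are the closest to ours in method. They treat
kinks on the line, which have no unstable direction, and do not contain
Theorem~\ref{main}.
\end{remark}

\begin{remark}
The simplification comes from measuring every quantity against the square root
$\rho$ of the current interaction, rather than against a function of time. After
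division by $\rho$, the momentum and the two exponential modes satisfy
\[
\dot\beta=\rho\,(\sigma^2-\beta^2+o(1)),\qquad \dot b_\pm=\pm\nu b_\pm+o(1),
\]
with constants $\sigma,\nu>0$. The value $\beta=\sigma$ is attracting, so the
distance needs no tuning, and no error term needs a rate.

The proof in \cite{Ar} modulates positions and velocities, propagates five bounds
with explicit rates, differentiates a three-part modified energy with moving
cutoffs, and applies the no-retraction theorem in dimension three. Here these are
replaced by one parameter, one bound on the remainder, the identity \eqref{Pdot},
and the connectedness of an interval. We do not invoke the two-soliton lemmas of
\cite{CMYZ} or the weak continuity of the flow from \cite{CM}, on which \cite{Ar}
relies. We also avoid the analysis of an approximate Newton system that underlies
\cite{JL2}. On the other hand, we do not recover the finer intermediate estimates
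of \cite{Ar}, such as the bound $t^{-1}\log^{-3/2}t$ on the modulated remainder.
They are not part of the theorem.
\end{remark}

\subsection{Notation}
The $L^2$ pairing is $\inner\cdot\cdot$, and $\partial_j=\partial_{x_j}$,
$\ee=(1,0,\dots,0)$. Constants in $\lesssim$ and $\asymp$ depend only on $d$ and
$p$. A function is \emph{symmetric} if it is even in each of $x_1,\dots,x_d$.
By uniqueness, symmetric data give symmetric solutions.

\subsection{Ground state and spectral theory}
We have $Q\in H^3$ and $Q(x)=q(|x|)$, where $q'<0$ on $(0,\infty)$, and both
$q(r)$ and $-q'(r)$ are asymptotic to $\kappa r^{-\frac{d-1}2}e^{-r}$ for some
$\kappa>0$ \cite{BL,GNN}. Hence
\begin{equation}\label{q}
q(r)\asymp(1+r)^{-\frac{d-1}2}e^{-r},\qquad |\nabla Q|\lesssim Q,\qquad
\lim_{r\to\infty}\frac{q'(r)}{q(r)}=-1 .
\end{equation}
The operator $\mathcal L=-\Delta+1-f'(Q)$ has essential spectrum $[1,\infty)$,
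kernel spanned by the $\partial_jQ$, and one negative eigenvalue $-\nu^2$, with
$\nu>0$. This eigenvalue is simple, with a radial eigenfunction
$Y\in H^2\cap L^\infty$, $\|Y\|_{L^2}=1$. See \cite{We,Kw}. By the spectral
theorem and the boundedness of $f'(Q)$, there are $c\in(0,1)$ and $C>0$ such that
for all $w\in H^1$,
\begin{equation}\label{coer}
\int f'(Q)w^2\le(1-c)\|w\|_{H^1}^2+C\inner wY^2+C\sum_{j=1}^d\inner w{\partial_jQ}^2 .
\end{equation}

\subsection{Outline of the paper}
Section~\ref{s2} computes the interaction and derives two exact identities.
Section~\ref{s3} constructs solutions on long finite intervals, and
Section~\ref{s4} passes to the limit.

\section{Dynamics of two solitary waves}\label{s2}
For $z>0$, let $Q_1=Q(\cdot-z\ee)$ and $Q_2=Q(\cdot+z\ee)$, and define $Y_1,Y_2$
in the same way. Set
\begin{gather*}
R=R(z)=Q_1+Q_2,\qquad Z=\partial_zR=\partial_1Q_2-\partial_1Q_1,\qquad
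\rho=\rho(z)=\sqrt{q(2z)},\\
G=f(R)-f(Q_1)-f(Q_2)=\Delta R-R+f(R).
\end{gather*}
The function $\rho$ decreases to $0$, and $\rho'/\rho\to-1$ as $z\to\infty$.
Define $m,\sigma>0$ by
\[
m=2\|\partial_1Q\|_{L^2}^2,\qquad m\sigma^2=2\int Q^pe^{-x_1}.
\]

\subsection{Decomposition around 2 solitary waves}
We begin with the size and the sign of the interaction. The use of dominated
convergence for this purpose is classical; compare \cite{BaLi}.

\begin{lemma}\label{inter}
As $z\to\infty$,
\[
\|G\|_{L^2}+\|\partial_zG\|_{L^2}\lesssim\rho^2,\qquad
\inner GZ=-(m\sigma^2+o(1))\rho^2 .
\]
\end{lemma}

\begin{proof}
The distances $r_1,r_2$ from any point to $\pm z\ee$ satisfy $r_1+r_2\ge2z$, and
so $(1+r_1)(1+r_2)\ge1+2z$. By \eqref{q}, $Q_1Q_2\lesssim\rho^2$ pointwise. Since
\[
G=\frac1p\sum_{k=1,2}\big(f'(R)-f'(Q_k)\big)Q_k,\qquad
\partial_zG=\sum_{k=1,2}\big(f'(R)-f'(Q_k)\big)\partial_zQ_k,
\]
the mean value theorem and $|\partial_zQ_k|\lesssim Q_k$ give
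\begin{equation}\label{Gpoint}
|\partial_zG|\lesssim G\lesssim R^{p-2}Q_1Q_2\lesssim\rho^2R^{p-2}.
\end{equation}
As $p>2$, this proves the first claim.

For fixed $x$, \eqref{q} gives $\rho^{-2}Q(x+2z\ee)\to e^{-x_1}$. Therefore
$\rho^{-2}G(x+z\ee)\to f'(Q(x))e^{-x_1}$, and the left side is uniformly bounded
by \eqref{Gpoint}. By symmetry, dominated convergence and an integration by parts,
\[
\rho^{-2}\inner GZ=-2\rho^{-2}\inner G{\partial_1Q_1}
\to-2\int\partial_1(Q^p)e^{-x_1}=-m\sigma^2 .\qedhere
\]
\end{proof}

Let $u$ be a symmetric solution with $u(0)=R(n)$ for some $n>0$. We write
$u(t)=R(z(t))+\eps(t)$, where $z$ is defined by the differential equation
\begin{equation}\label{zdot}
\dot z=\frac{\inner vZ}{\|Z\|_{L^2}^2-\inner{u-R}{\partial_zZ}},\qquad z(0)=n,
\end{equation}
on the region where $z$ and the denominator are positive. There the right side is
a $C^1$ function of $(\vec u,z)$. So $z$ exists locally, is unique and $C^1$, and
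depends continuously on $\vec u$. From now on $R,Z,G,Q_k,Y_k,\rho$ are evaluated
at $z(t)$. With $N=f(R+\eps)-f(R)-f'(R)\eps$, we have
\begin{equation}\label{system}
\partial_t\eps=v-\dot zZ,\qquad
\partial_tv=\Delta\eps-\eps+f'(R)\eps+N+G .
\end{equation}
Equation \eqref{zdot} says that $\ddt\inner\eps Z=0$. Thus $\inner\eps Z=0$, and
by symmetry
\begin{equation}\label{orth}
\inner\eps{\partial_jQ_1}=0,\qquad j=1,\dots,d .
\end{equation}

Fix a smooth, odd, nondecreasing function $\chi$ equal to $1$ on
$[\frac12,\infty)$. For a constant $A\ge1$, let $\phi(x)=\chi(x_1/A)$. The
exponential modes and the corrected momentum are
\[
a_\pm=\inner{v\pm\nu\eps}{Y_1},\qquad P=\inner v{Z-\phi\,\partial_1\eps}.
\]

\begin{lemma}\label{ident}
Set $W=Z+\phi\,\partial_1R$, $B=F(R+\eps)-F(R)-f(R)\eps$ and
$D=\frac12(v^2-|\nabla\eps|^2-\eps^2)+(\partial_1\eps)^2$.
Then $a_\pm$ and $P$ are $C^1$, and
\begin{align}
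\dot a_\pm&=\pm\nu a_\pm+\inner{(f'(R)-f'(Q_1))\eps+N+G}{Y_1}\notag\\
&\quad\mp\nu\dot z\inner Z{Y_1}-\dot z\inner{v\pm\nu\eps}{\partial_1Y_1},
\label{adot}\\
\dot P&=\inner GZ+\inner{\partial_zG}\eps-\inner G{\phi\,\partial_1\eps}\notag\\
&\quad+\inner NW+\dot z\inner v{\partial_zW}+\int(B+D)\,\partial_1\phi .
\label{Pdot}
\end{align}
\end{lemma}

\begin{proof}
Identity \eqref{adot} follows from \eqref{system} and $\mathcal LY=-\nu^2Y$.
In the same way, since $\partial_zG=\Delta Z-Z+f'(R)Z$,
\[
\ddt\inner vZ=\inner{G+N}Z+\inner{\partial_zG}\eps+\dot z\inner v{\partial_zZ}.
\]
Next put $h=f(R+\eps)-f(R)$, so that $\partial_tv=\Delta\eps-\eps+h+G$.
Integration by parts gives
\[
\ddt\inner v{\phi\,\partial_1\eps}
=-\int D\,\partial_1\phi+\inner{h+G}{\phi\,\partial_1\eps}
-\dot z\inner v{\phi\,\partial_1Z}.
\]
To justify this in the energy space, mollify \eqref{system} in $x$ and pass to the
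limit in the time-integrated identity, using $h\in L^1_{\rm loc}L^2$.
Finally $\partial_1B=h\,\partial_1\eps+N\partial_1R$, so for almost every $t$,
\[
\inner h{\phi\,\partial_1\eps}=-\int B\,\partial_1\phi-\inner N{\phi\,\partial_1R}.
\]
These three formulas give \eqref{Pdot} in integrated form. Its right side is
continuous in $t$, so $P$ is $C^1$.
\end{proof}

\section{Backward Uniform Estimates}\label{s3}

\begin{proposition}\label{uniform}
There are $K,A>0$ with the following property. For every integer $n>A$ there are
$T_n>0$, a solution $u_n$ of \eqref{nlkg} on $[0,T_n]$ and a $C^1$ function
$\zeta_n:[0,T_n]\to[A,n]$ such that $\zeta_n(0)=A$, $\zeta_n(T_n)=n$ and, on
$[0,T_n]$,
\begin{equation}\label{unif}
\|\vec u_n-(R(\zeta_n),0)\|_E\le K\rho(\zeta_n),\qquad
\frac\sigma2\le\ddt\frac1{\rho(\zeta_n)}\le2\sigma .
\end{equation}
\end{proposition}

Since \eqref{nlkg} is reversible, we may start from $z=n$ at time $0$ and let the
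two waves approach each other until $z=A$.

\subsection{Bootstrap setting}
For $n>A$ and $\alpha\in[-2,2]$, let $u$ be the solution with the symmetric data
\begin{equation}\label{data}
\vec u(0)=\Big(R,\ \rho\,\big(\alpha(Y_1+Y_2)-\sigma Z\big)\Big)\Big|_{z=n}.
\end{equation}
Then $\eps(0)=0$ and $\|v(0)\|_{L^2}\le C_0\rho(n)$, with $C_0=C_0(d,p)$.
Given $K>\max(1,C_0)$, let $T(\alpha)\in(0,\infty]$ be the supremum of the times
$T$ such that $u$ and $z$ exist on $[0,T]$ and satisfy there
\begin{equation}\label{boot}
z>A,\qquad\|(\eps,v)\|_E<K\rho(z).
\end{equation}

We shall fix $K$ first and then take $A$ large. In this section, $o(1)$ denotes a
quantity that tends to $0$ as $A\to\infty$ with $K$ fixed, uniformly in $n>A$,
$\alpha\in[-2,2]$ and $t\in[0,T(\alpha))$. For example, $K^2/A$ and $K^2\rho$ are
$o(1)$. Since $\inner{\partial_1Q}Y=0$, we also have
\begin{equation}\label{sep}
\|Z\|_{L^2}^2=m+o(1),\qquad\inner Z{Y_k}=o(1),\qquad\inner{Y_1}{Y_2}=o(1).
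\end{equation}

\subsection{Modulation Equations}
Set $b_\pm=a_\pm/\rho$ and $\beta=-P/(m\rho)$.

\begin{lemma}\label{mod}
If $A$ is large in terms of $K$, then on $[0,T(\alpha))$,
\begin{gather}
\dot b_\pm=\pm\nu b_\pm+o(1),\qquad b_\pm(0)=\alpha+o(1),\label{b}\\
\frac\sigma2\le-\ddt\frac1\rho\le2\sigma .\label{speed}
\end{gather}
In particular, $z$ is decreasing and $T(\alpha)<\infty$.
\end{lemma}

\begin{proof}
By \eqref{data} and \eqref{sep}, $b_\pm(0)=\alpha+o(1)$ and $\beta(0)=\sigma+o(1)$.
By \eqref{boot}, $|b_\pm|+|\beta|\lesssim K$. In \eqref{zdot}, the numerator is
$P+o(\rho)$ and the denominator is $m+o(1)$. As $\rho'/\rho=-1+o(1)$, we get
\begin{equation}\label{rhodot}
\dot z=-(\beta+o(1))\rho,\qquad\dot\rho=(\beta+o(1))\rho^2 .
\end{equation}
Taylor's formula gives $|N|\lesssim\eps^2+|\eps|^p$ and
$|B|\lesssim\eps^2+|\eps|^{p+1}$. By the Sobolev inequality,
\begin{equation}\label{quad}
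\|N\|_{L^1}+\|B\|_{L^1}+\|D\|_{L^1}\lesssim K^2\rho^2 .
\end{equation}

Proof of \eqref{b}. By dominated convergence,
$\|(f'(R)-f'(Q_1))Y_1\|_{L^2}=o(1)$. Together with Lemma~\ref{inter},
\eqref{sep}, \eqref{rhodot} and \eqref{quad}, this turns \eqref{adot} into
$\dot a_\pm=\pm\nu a_\pm+o(\rho)$. Since $\dot\rho/\rho=o(1)$, we obtain \eqref{b}.

Proof of \eqref{speed}. We have
\[
W=(1+\phi)\partial_1Q_2-(1-\phi)\partial_1Q_1 .
\]
Since $z>A$, each factor $1\pm\phi$ vanishes within distance $A/2$ of the center
of the wave that it multiplies. Hence
$\|W\|_{L^\infty}+\|\partial_zW\|_{L^2}=o(1)$. Also $|\partial_1\phi|\lesssim1/A$.
By \eqref{rhodot} and \eqref{quad}, the second line of \eqref{Pdot} is therefore
$o(\rho^2)$. Lemma~\ref{inter} applies to the first line, and we find
$\dot P=-(m\sigma^2+o(1))\rho^2$. With \eqref{rhodot}, this reads
\[
\dot\beta=\rho\,\big(\sigma^2-\beta^2+o(1)\big).
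\]
For large $A$, the right side is positive when $\beta=\frac23\sigma$ and negative
when $\beta=\frac32\sigma$. So $\beta$ stays between these two values. Since
$-\ddt\frac1\rho=\beta+o(1)$, this proves \eqref{speed}. Finally $1/\rho$ is
positive, so \eqref{speed} forces $T(\alpha)<\infty$.
\end{proof}

\subsection{Energy estimates}

\begin{lemma}\label{energy}
There is $C_1=C_1(d,p)$ such that, if $A$ is large in terms of $K$, then
\[
\|(\eps,v)\|_E\le C_1\rho\,(1+|b_+|+|b_-|)\quad\text{on }[0,T(\alpha)).
\]
\end{lemma}

\begin{proof}
Since $S'(R)=-G$, Lemma~\ref{inter} gives
$\partial_zS(R)=-\inner GZ\lesssim\rho^2$. Conservation of energy and $z\le n$
then yield
\begin{align*}
\tfrac12\|v\|_{L^2}^2+S(R+\eps)-S(R)
&=\tfrac12\|v(0)\|_{L^2}^2+S(R(n))-S(R(z))\\
&\lesssim\rho(n)^2+\int_z^n\rho(s)^2\,\mathrm ds\lesssim\rho^2 .
\end{align*}
Expand $S(R+\eps)$ to second order. The linear term $-\inner G\eps$ and the
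remainder $O(\int|\eps|^3+|\eps|^{p+1})$ are both $o(\rho^2)$. Thus
\begin{equation}\label{hess}
\|(\eps,v)\|_E^2-\int f'(R)\eps^2\lesssim\rho^2 .
\end{equation}

Let $w=\max(\phi,0)\,\eps$. On $\{x_1>0\}$ we have $f'(R)-\phi^2f'(Q_1)=o(1)$
uniformly. Since $\eps$ is even in $x_1$ and $|\partial_1\phi|\lesssim1/A$,
\[
\int f'(R)\eps^2=2\int f'(Q_1)w^2+o(\rho^2),\qquad
2\|w\|_{H^1}^2\le\|\eps\|_{H^1}^2+o(\rho^2).
\]
Moreover $w=\eps$ within distance $A/2$ of $z\ee$. So \eqref{orth} and the
definition of $b_\pm$ give
\[
\inner w{\partial_jQ_1}=o(\rho),\qquad
\inner w{Y_1}=\frac{b_+-b_-}{2\nu}\,\rho+o(\rho).
\]
Applying \eqref{coer} to $w(\cdot+z\ee)$, we obtain
\[
\int f'(R)\eps^2\le(1-c)\|\eps\|_{H^1}^2
+\frac C{2\nu^2}(b_+-b_-)^2\rho^2+o(\rho^2).
\]
Insert this in \eqref{hess}, and take $A$ so large that the last term is at
most $\rho^2$.
\end{proof}

\subsection{Closing Bootstrap Estimates}

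\begin{proof}[Proof of Proposition~\ref{uniform}]
Fix $K>\max(1,C_0,5C_1)$. Then fix $A$ so large that Lemmas~\ref{mod} and
\ref{energy} apply, the denominator in \eqref{zdot} is at least $m/2$, and
\[
|\dot b_\pm\mp\nu b_\pm|\le\frac\nu2,\qquad|b_\pm(0)-\alpha|\le\frac12 .
\]
Let $n>A$. For every $\alpha$, the function $|b_-|$ decreases whenever it exceeds
$1$, so $|b_-|\le3$ on $[0,T(\alpha))$. To control $b_+$, consider
\[
I_\pm=\{\alpha\in[-2,2]:\ \pm b_+(t)>1\text{ for some }t\in[0,T(\alpha))\}.
\]
These sets are open in $[-2,2]$, by continuous dependence and because the
inequalities \eqref{boot} are strict. They are disjoint, because $\pm b_+$ keeps
increasing once it exceeds $1$. Also $\pm2\in I_\pm$. As $[-2,2]$ is connected,
some $\alpha$ lies in neither set. For this $\alpha$ we have $|b_+|\le1$, and
Lemma~\ref{energy} gives
\begin{equation}\label{improved}
\|(\eps,v)\|_E\le5C_1\rho\quad\text{on }[0,T(\alpha)).
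\end{equation}

The time $T_n=T(\alpha)$ is finite by Lemma~\ref{mod}. On $[0,T_n)$, $\vec u$ is
bounded in $E$, $z$ is monotone with values in $[A,n]$, and the denominator in
\eqref{zdot} is at least $m/2$. So $u$ and $z$ extend beyond $T_n$, and one of the
inequalities \eqref{boot} must fail at $T_n$. By \eqref{improved} it is not the
second one. Hence $z(T_n)=A$. The functions $u_n(t)=u(T_n-t)$ and
$\zeta_n(t)=z(T_n-t)$ satisfy \eqref{unif}, by \eqref{improved} and \eqref{speed}.
\end{proof}

\section{Compactness Argument}\label{s4}

\begin{proof}[Proof of Theorem~\ref{main}]
Integrating the second estimate in \eqref{unif} gives
\begin{equation}\label{linear}
\frac{\sigma t}2\le\frac1{\rho(\zeta_n(t))}-\frac1{\rho(A)}\le2\sigma t,
\qquad0\le t\le T_n .
\end{equation}
Since $\zeta_n(T_n)=n$, it follows that $T_n\to\infty$. The functions
$1/\rho(\zeta_n)$ are uniformly Lipschitz, and $\vec u_n$ is uniformly bounded in
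$E$. By the Ascoli and Rellich theorems, there is a subsequence along which, on
every compact interval $I\subset[0,\infty)$,
\begin{gather*}
\zeta_n\to\zeta\ \text{uniformly},\qquad
\vec u_n\rightharpoonup\vec u\ \text{weakly-$*$ in }L^\infty(I,E),\\
u_n\to u\ \text{in }C(I,L^p_{\rm loc})\text{ and almost everywhere}.
\end{gather*}
Thus $u$ satisfies \eqref{nlkg} in the sense of distributions. The Cauchy theory
bounds $f(u_n)$ in $L^1(I,L^2)$ uniformly in $n$, so $f(u)\in L^1(I,L^2)$ by
Fatou's lemma. By uniqueness for the linear equation, $u$ is given by Duhamel's
formula with source $f(u)$. Hence $\vec u\in C([0,\infty),E)$, and $u$ is a
solution.

By \eqref{unif} and weak-$*$ lower semicontinuity,
$\|\vec u-(R(\zeta),0)\|_{L^\infty(I,E)}\le K\max_I\rho(\zeta)$. Shrinking $I$ to a
point and passing to the limit in \eqref{linear}, we get
\[
\|\vec u(t)-(R(\zeta(t)),0)\|_E\le K\rho(\zeta(t)),\qquad
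\rho(\zeta(t))\asymp t^{-1}\qquad(t\ge1).
\]
This is \eqref{main1}, with $T_0=1$ and $z_1=-z_2=\zeta\ee$. Finally
$q(2\zeta)\asymp t^{-2}$, so \eqref{q} gives
$2\zeta+\frac{d-1}2\log(1+2\zeta)=2\log t+O(1)$. This implies \eqref{main2}.
\end{proof}

\begin{remark}
The theorem also holds for $1<p\le2$ and $1\le d\le5$, a range mentioned but not
treated in \cite{Ar}. The facts quoted in Section~1 remain true, and only the
following estimates change.

First, \eqref{Gpoint} still holds, because $1-s^{p-1}\le1-s$ for $s=Q_k/R$. Using
also $Q_1Q_2\le R^2$, we get $G\lesssim\rho^{\frac{p+1}2}R^{\frac{p-1}2}$. Hence
$\|G\|_{L^2}+\|\partial_zG\|_{L^2}=o(\rho)$, which is all that Section~\ref{s3}
needs from these norms. The dominated convergence in Lemma~\ref{inter} now uses
$\rho^{-2}G\,|\partial_1Q_1|\lesssim Q_1^{p-1}$.

Second, the bound on $\|N\|_{L^1}$ is replaced by
$|N|\lesssim\min(|\eps|^p,R^{p-2}\eps^2)$. This gives $\inner N{Y_1}=o(\rho)$. It
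also gives $\inner NW=o(\rho^2)$, since $\|R^{p-2}W\|_{L^\infty}=o(1)$.

Third, the Taylor remainder in Lemma~\ref{energy} is $O(\int|\eps|^{p+1})$, which
is again $o(\rho^2)$.
\end{remark}

\begin{thebibliography}{99}

\bibitem{Ar} S. Aryan, \emph{Existence of two-solitary waves with logarithmic
distance for the nonlinear Klein-Gordon equation}, arXiv:2010.04852.

\bibitem{BaLi} A. Bahri and Y. Y. Li, \emph{On a min-max procedure for the
existence of a positive solution for certain scalar field equations in $\R^N$},
Rev. Mat. Iberoam. 6 (1990), 1--15.

\bibitem{BL} H. Berestycki and P.-L. Lions, \emph{Nonlinear scalar field
equations, I. Existence of a ground state}, Arch. Rational Mech. Anal. 82 (1983),
313--345.

\bibitem{BRS} N. Burq, G. Raugel and W. Schlag, \emph{Long time dynamics for
damped Klein-Gordon equations}, Ann. Sci. \'Ec. Norm. Sup\'er. 50 (2017),
1447--1498; arXiv:1505.05981.

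\bibitem{CMM} R. C\^ote, Y. Martel and F. Merle, \emph{Construction of
multi-soliton solutions for the $L^2$-supercritical gKdV and NLS equations},
Rev. Mat. Iberoam. 27 (2011), 273--302.

\bibitem{CMYZ} R. C\^ote, Y. Martel, X. Yuan and L. Zhao, \emph{Description and
classification of 2-solitary waves for nonlinear damped Klein-Gordon equations},
arXiv:1908.09527.

\bibitem{CM} R. C\^ote and C. Mu\~noz, \emph{Multi-solitons for nonlinear
Klein-Gordon equations}, Forum Math. Sigma 2 (2014), e15.

\bibitem{GNN} B. Gidas, W.-M. Ni and L. Nirenberg, \emph{Symmetry of positive
solutions of nonlinear elliptic equations in $\R^n$}, Adv. Math. Suppl. Stud. 7A
(1981), 369--402.

\bibitem{GV} J. Ginibre and G. Velo, \emph{The global Cauchy problem for the non
linear Klein-Gordon equation}, Math. Z. 189 (1985), 487--505; part II, Ann. Inst.
H. Poincar\'e Anal. Non Lin\'eaire 6 (1989), 15--35.

\bibitem{Je} J. Jendrej, \emph{Dynamics of strongly interacting unstable
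two-solitons for generalized Korteweg-de Vries equations}, arXiv:1802.06294.

\bibitem{JKL} J. Jendrej, M. Kowalczyk and A. Lawrie, \emph{Dynamics of strongly
interacting kink-antikink pairs for scalar fields on a line}, arXiv:1911.02064.

\bibitem{JL1} J. Jendrej and A. Lawrie, \emph{Two-bubble dynamics for threshold
solutions to the wave maps equation}, Invent. Math. 213 (2018), 1249--1325.

\bibitem{JL2} J. Jendrej and A. Lawrie, \emph{Dynamics of kink clusters for scalar
fields in dimension $1+1$}, arXiv:2303.11297.

\bibitem{KMM} M. Kowalczyk, Y. Martel and C. Mu\~noz, \emph{Soliton dynamics for
the 1D NLKG equation with symmetry and in the absence of internal modes},
arXiv:1903.12460.

\bibitem{Kw} M. K. Kwong, \emph{Uniqueness of positive solutions of
$\Delta u-u+u^p=0$ in $\R^n$}, Arch. Rational Mech. Anal. 105 (1989), 243--266.

\bibitem{Ma} Y. Martel, \emph{Asymptotic $N$-soliton-like solutions of the
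subcritical and critical generalized Korteweg-de Vries equations}, Amer. J. Math.
127 (2005), 1103--1140.

\bibitem{MR} Y. Martel and P. Rapha\"el, \emph{Strongly interacting blow up
bubbles for the mass critical nonlinear Schr\"odinger equation}, Ann. Sci. \'Ec.
Norm. Sup\'er. 51 (2018), 701--737.

\bibitem{Me} F. Merle, \emph{Construction of solutions with exactly $k$ blow-up
points for the Schr\"odinger equation with critical nonlinearity}, Comm. Math.
Phys. 129 (1990), 223--240.

\bibitem{Ng1} T. V. Nguyen, \emph{Existence of multi-solitary waves with
logarithmic relative distances for the NLS equation}, arXiv:1611.08869.

\bibitem{Ng2} T. V. Nguyen, \emph{Strongly interacting multi-solitons with
logarithmic relative distance for the gKdV equation}, Nonlinearity 30 (2017),
4614--4648.

\bibitem{RS} P. Rapha\"el and J. Szeftel, \emph{Existence and uniqueness of
minimal blow-up solutions to an inhomogeneous mass critical NLS}, J. Amer. Math.
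Soc. 24 (2011), 471--546.

\bibitem{We} M. I. Weinstein, \emph{Modulational stability of ground states of
nonlinear Schr\"odinger equations}, SIAM J. Math. Anal. 16 (1985), 472--491.

\end{thebibliography}
\end{document}
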